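\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage[top=28mm,right=30mm,bottom=28mm,left=30mm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\normeq}{\trianglelefteq}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GammaL}{\mathrm{\Gamma L}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
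\newtheorem{lem}[thm]{Lemma}
\newtheorem{hypo}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{On finite imprimitive permutation groups of rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite imprimitive permutation group of rank $3$, let $K$ be the kernel of its action on the blocks, and let $B,B'$ be distinct blocks. Huang, Li and Zhu divided the groups which induce an affine group on $B$ into four classes. They asked whether there is any group in the last class, where the pointwise stabiliser $K_{(B)}$ is non-trivial but intransitive on $B'$. We prove that this class consists of two explicit infinite families of soluble groups and finitely many further groups, whose degrees are exactly $28$, $64$, $81$, $120$, $256$, $625$ and $6561$. We also show that the groups with a regular normal subgroup need not be treated as a separate class. It follows that a rank $3$ group of degree greater than $6561$ is semiprimitive (and hence known), or lies in one of the two families, or has $K_{(B)}$ transitive on $B'$.
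\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G\leqs\mathrm{Sym}(\Omega)$ be a finite transitive permutation group. The \emph{rank} of $G$ is the number of orbits of a point stabiliser. Higman \cite{H} began the systematic study of groups of rank $3$, and the primitive ones have been known since the work of Liebeck and Saxl \cite{L,LS}. An imprimitive group $G$ of rank $3$ has only one non-trivial block system $\calB$, and it induces $2$-transitive groups $G^\calB$ on $\calB$ and $G_B^B$ on each block $B$. Devillers et al.\ \cite{DGLPP} dealt with the case where $G_B^B$ is almost simple, which leaves the case where it is affine.

Write $K=G_{(\calB)}$ and $n=|\calB|$, and let $B,B'$ be distinct blocks. Recall that $G$ is \emph{semiprimitive} if all its intransitive normal subgroups are semiregular. Huang, Li and Zhu \cite[Theorem 2]{HLZ} proved that if $G_B^B$ is affine, then $G$ lies in one of four classes:
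\begin{itemize}
\item[(A)] an explicit list of semiprimitive groups;
\item[(B)] the groups with a regular normal subgroup;
\item[(C)] the groups with $K_{(B)}$ transitive on $B'$;
\item[(D)] the groups with $K_{(B)}\ne1$ intransitive on $B'$, and with a self-centralising elementary abelian normal subgroup.
\end{itemize}
They left the groups in (B) undetermined, and asked whether (D) contains any group \cite[Problem 4]{HLZ}. Since then, Li, Yi and Zhu \cite{LYZ} have finished the classification of the semiprimitive groups of rank $3$, following \cite{BDP,DGLPP,HLZ}. Li, Liu, Yi and Zhu \cite{LLYZ} have found the groups in (B) for which the regular normal subgroup is elementary abelian and $K_{(B)}=1$. Soluble groups in (B) were studied much earlier by Dornhoff \cite{Do}. We are not aware of any later work on (D).

Our first theorem describes class (D). To state it, let $F=\bbF_q$ with $q=p^d$ and $p$ prime, and let $E$ be a subfield. Let $\Sigma(E)=(E\times F^\times){:}\Aut(F)$ be the group of permutations
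\[
(a,c,\phi):\ (z,x)\mapsto(z^\phi+a,\ cx^\phi)\qquad(a\in E,\ c\in F^\times,\ \phi\in\Aut(F))
\]
of $E\times F^\times$. We call a subgroup $H$ of $\Sigma(E)$ \emph{admissible} if it is transitive and $0\ne H\cap E\ne E$.

\smallskip
\noindent\textbf{Type I.} Let $R$ be either $F[\varepsilon]/(\varepsilon^2)$, or the Galois ring of characteristic $p^2$ with residue field $F$, in which case we put $\varepsilon=p$. The group $\Aut(F)$ acts on $R$, fixing $\varepsilon$. Let $(a,c,\phi)\in\Sigma(F)$ act on $R$ by $z\mapsto(1+a\varepsilon)\hat cz^\phi$, where $\hat c$ is the lift of $c$ of order prime to $p$. A \emph{group of type I} is a group $R{:}H$ acting on $R$, with $H\leqs\Sigma(F)$ admissible.

\smallskip
\noindent\textbf{Type II.} Let $p=2$, let $d$ be even, and write $\bar x=x^{2^{d/2}}$. Let $\theta\ne1$ be an automorphism of $F$ of odd order with fixed field $E$, and let $t\in E$. Take $Z=0$; if $x^\theta=\bar x^2$ for all $x$, then $Z=\bbF_{2^{d/2}}$ is also allowed. Let $M$ be the group of permutations
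\[
(x,y)\mapsto(x+h,\ y+th^\theta x+w^\theta x+wx^\theta+z\bar x+b)\qquad(h,w,b\in F,\ z\in Z)
\]
of $F^2$, and let $(a,c,\phi)\in\Sigma(E)$ act on $F^2$ by
\[
(x,y)\mapsto\big(cx^\phi,\ c^{1+\theta}y^\phi+a(cx^\phi)^{1+\theta}\big).
\]
A \emph{group of type II} is a group $M{:}H$ acting on $F^2$, where $H\leqs\Sigma(E)$ is admissible and $t^\phi=t$ for all $(a,c,\phi)\in H$.

\begin{theorem}\label{thm:D}
Let $G$ be a finite imprimitive permutation group of rank $3$ such that $G_B^B$ is affine and $K_{(B)}\ne1$ is intransitive on $B'$. Then $K$ is elementary abelian and self-centralising, and up to permutation isomorphism one of the following holds:
\begin{itemize}
\item[{\rm(a)}] $G$ is of type I or II;
\item[{\rm(b)}] $(n,|B|)$ is one of $(7,4)$, $(15,8)$, $(8,8)$, $(9,9)$, $(16,16)$, $(25,25)$ and $(81,81)$.
\end{itemize}
Conversely, every group of type I or II satisfies the hypotheses, and each pair in {\rm(b)} arises from a group which satisfies the hypotheses and is of neither type.
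\end{theorem}

Groups of type I exist precisely when $p\mid d$, and groups of type II exist precisely when $d$ is even and not a power of $2$. So \cite[Problem 4]{HLZ} has a positive answer for every prime $p$, and the smallest example has degree $16$. The groups of type II have no regular normal subgroup.

Our main result sharpens \cite[Theorem 2]{HLZ} by removing class (B) and resolving class (D).

\begin{theorem}\label{thm:main}
Let $G$ be a finite imprimitive permutation group of rank $3$ with $G_B^B$ affine. Then exactly one of the following holds:
\begin{itemize}
\item[{\rm(i)}] $G$ is semiprimitive;
\item[{\rm(ii)}] $G=2^4{:}\GL_3(2)$ has two blocks of size $8$, and $K\cong\AGL_3(2)$;
\item[{\rm(iii)}] $K_{(B)}$ is transitive on $B'$;
\item[{\rm(iv)}] $G$ is of type I or II, or is one of the finitely many groups in Theorem \ref{thm:D}{\rm(b)}.
\end{itemize}
\end{theorem}

If $G_B^B$ is almost simple, then by \cite{DGLPP} either $G$ is quasiprimitive, or $G$ contains $\mathrm{soc}(G_B^B)^n$, or $|\Omega|\leqs24$. This gives the following corollary, in which the bound is best possible.

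\begin{corol}
A finite permutation group of rank $3$ and degree greater than $6561$ is semiprimitive, or of type I or II, or imprimitive with $K_{(B)}$ transitive on $B'$.
\end{corol}

This falls short of a list of all rank $3$ groups in two respects. First, we determine the degrees in Theorem \ref{thm:D}(b), but we do not enumerate the groups of these degrees. Secondly, we do not subdivide class (C), whose defining condition is sufficient for rank $3$ once $G^\calB$ and $G_B^B$ are $2$-transitive \cite[Corollary 2.4]{HLZ}.

The proof of Theorem \ref{thm:D} rests on the fact that the $K$-orbits on $B\times B'$ form an affine space on which a two-point stabiliser of $G^\calB$ is transitive. The hardest case is $G^\calB\leqs\mathrm{A\Gamma L}_1(q)$. Here we need Proposition \ref{p:periodic}, which extends a result of Charpin and Kyureghyan \cite{CK} on monomials (see also \cite{Ky}), and we compare eigenvalues in the manner of G. Higman \cite{GH}. The designs in Lemma \ref{l:basic} include doubly transitive dimensional dual hyperovals, which are studied in \cite{De,Y}, although we do not use those results. We rely on the classification of the $2$-transitive groups, but not on any computer calculation.

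\subsection*{Notation}
We write $G_\Delta$, $G_{(\Delta)}$ and $G_\Delta^\Delta$ for the setwise stabiliser of $\Delta$, its pointwise stabiliser and the group induced on it. The last term of the derived series of $G$ is $G^\infty$. Maps act on the left, except that field automorphisms are written as exponents, and $\Tr$ is the trace to $\bbF_p$. A function $f$ between $\bbF_p$-spaces has \emph{degree} at most $j$ if it is annihilated by any $j+1$ of the difference operators $f(x)\mapsto f(x+h)-f(x)$. On $\bbF_q$, the degree of $f$ is the largest base $p$ digit sum of an exponent in its reduced polynomial.

\section{Preliminaries}

\subsection{$2$-transitive groups}

The almost simple $2$-transitive groups are listed in \cite[Table 1]{HLZ}. The affine ones are given by the theorem of Huppert and Hering (see \cite[Appendix 1]{L}).

\begin{thm}\label{t:linear}
If $T\leqs\GL_d(p)$ is transitive on the non-zero vectors, then one of the following holds:
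\begin{itemize}
\item[{\rm(i)}] $T\leqs\GammaL_1(p^d)$;
\item[{\rm(ii)}] $p^d=q^a$ with $a\geqs2$, and $T$ has a normal subgroup $\SL_a(q)$, $\Sp_a(q)'$ or $G_2(q)'$ (the last with $a=6$ and $q$ even) acting naturally;
\item[{\rm(iii)}] $d=2$, and either $\SL_2(3)\normeq T$ with $p\in\{5,7,11,23\}$, or $\SL_2(5)\normeq T$ with $p\in\{11,19,29,59\}$;
\item[{\rm(iv)}] $(p^d,T)=(2^4,A_7)$ or $(3^6,\SL_2(13))$, or $p^d=3^4$ and $T$ has a normal subgroup $\SL_2(5)$ or $2_-^{1+4}$.
\end{itemize}
\end{thm}

The two parts of the next theorem are taken from \cite{Gu} and \cite{Be}.

\begin{thm}\label{t:known}
{\rm(i)} A non-abelian simple group with a subgroup of prime-power index $m>1$ is $A_m$, or $\PSL_a(q)$ with $m=(q^a-1)/(q-1)$, or one of $\PSL_2(11)$, $\mathrm M_{11}$, $\mathrm M_{23}$, $\mathrm{PSp}_4(3)$ with $m=11,11,23,27$ respectively.

{\rm(ii)} We have $H^1(\SL_a(q),\bbF_q^a)=0$, unless $a=2$ and $q\geqs4$ is even, or $(a,q)=(3,2)$. In the last case this group has order $2$.
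\end{thm}

For reducible subgroups, the following is essentially \cite[Theorem 2.18]{HLZ}. We include a short proof.

\begin{lem}\label{l:normal}
Let $T$ be a transitive linear group on $V$, and let $R\normeq T$ be reducible or abelian. Then $V$ is a vector space over a field in which $R$ acts by scalars. In particular, $R$ is cyclic and semiregular on $V\setminus\{0\}$.
\end{lem}

\begin{proof}
By transitivity, every vector lies in an irreducible $R$-submodule. Hence $V=V_0\otimes_EE^j$, where $V_0$ is irreducible and $E=\mathrm{End}_R(V_0)$, and every vector is a pure tensor. So $\dim_EV_0=1$ if $j>1$, and the same is true if $R$ is abelian.
\end{proof}

\subsection{The structure of the groups in class (D)}

An imprimitive group has rank $3$ if and only if $G^\calB$ and $G_B^B$ are $2$-transitive and $G_{B,B'}$ is transitive on $B\times B'$. In that case the uniqueness of $\calB$ implies that every intransitive normal subgroup lies in $K$.

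\begin{hypo}\label{hyp}
The group $G$ is imprimitive of rank $3$, the group $G_B^B=V{:}T$ is affine with $|V|=p^d$, and $K_{(B)}\ne1$ is intransitive on $B'$.
\end{hypo}

\begin{lem}\label{l:K}
Assume Hypothesis \ref{hyp}. Then $K$ is an elementary abelian $p$-group and $C_G(K)=K$.
\end{lem}

\begin{proof}
Write $K^B=V{:}R$ with $R\normeq T$. As $G^\calB$ is $2$-transitive, $K_{(B')}^B$ is a non-trivial intransitive normal subgroup of $K^B$. Thus $R$ is reducible, and Lemma \ref{l:normal} gives $[V,g]=V$ for all $g\in K^B\setminus V$. So $W:=K_{(B')}^B$ is a proper subgroup of $V$.

Let $L$ consist of the elements of $K$ which induce a translation on every block. We have shown that $K_{(B)}\leqs L$, so $L^B=V$ and $K/L\cong R$ is a $p'$-group. The $L$-orbits on $B\times B'$ form an affine space over $V/W$, on which $G_{B,B'}/L$ is transitive. The orbits of the normal subgroup $K/L$ on this space have equal length, which is therefore $1$. Hence $R$ centralises $V/W$, so $R=1$ and $K=L$. Finally, $K$ is not semiregular, so $C_G(K)$ is intransitive and lies in $K$.
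\end{proof}

We now write $K$ additively, put $X=G^\calB=G/K$, and denote blocks by $x,y,\dots$. For fixed $x\ne y$, set
\[
V=K/K_{(x)},\qquad W=(K_{(x)}+K_{(y)})/K_{(x)},\qquad|V/W|=p^e.
\]
Then $0<e<d$, and $X_x$ induces $T$ on $V$. Let $A$ be the set of $K$-orbits on $x\times y$, an affine space over $V/W$. By a \emph{quotient} of $A$ we mean the corresponding affine space over $V/W'$, where $W\leqs W'<V$ and $W'$ is $X_{x,y}$-invariant.

\begin{lem}\label{l:basic}
Assume Hypothesis \ref{hyp}.
\begin{itemize}
\item[{\rm(i)}] $X_{x,y}$ is transitive on each quotient $A'$ of $A$. A normal subgroup of $X_{x,y}$ which fixes a point of $A'$, or induces a $p'$-group on $A'$, is trivial on $A'$.
\item[{\rm(ii)}] The kernel of $X_x$ on $V$ is intransitive on $\calB\setminus\{x\}$.
\item[{\rm(iii)}] Each non-zero linear form on $K$ which vanishes on $K_{(x)}$ vanishes on $K_{(z)}$ for the same number $b$ of blocks $z$, and
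\[
(n-1)(p^e-1)=(p^d-1)(b-1),\qquad b\mid n(p^d-1),\qquad b\leqs p^d-1.
\]
In particular, $n-1\leqs(p^d-1)(p^d-2)$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) holds since $G_{x,y}$ is transitive on $x\times y$. If (ii) failed, then $W$ would be $X_x$-invariant. For (iii), the non-zero forms which vanish on some $K_{(z)}$ are the blocks of a flag-transitive $2$-design with point set $\calB$, possibly with repeated blocks. A point is on $p^d-1$ of them and two points are on $p^e-1$. Now apply the usual counts and Fisher's inequality.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}

In this section we deduce Theorem \ref{thm:main} from Theorem \ref{thm:D}, whose proof is independent. It suffices to treat the groups with $K_{(B)}=1$.

\begin{prop}
Let $G$ be imprimitive of rank $3$, with $G_B^B=V{:}T$ affine and $K_{(B)}=1$. Then {\rm(i)} or {\rm(ii)} of Theorem \ref{thm:main} holds.
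\end{prop}

\begin{proof}
If $K$ is semiregular, then $G$ is semiprimitive. So assume that $K\cong K^B=V{:}R$ with $1\ne R\normeq T$, where $|V|=p^d$. Let $R_0\leqs R$ be a minimal normal subgroup of $T$. Let $\beta\in B$ and let $K_0\leqs K_\beta$ correspond to $R_0$. Then $K_0\normeq G_\beta$, and $K_0$ is faithful on $B'$. Since $G_{\beta,B'}$ is transitive on $B'$, the $K_0$-orbits on $B'$ have a common length $p^j>1$.

As $O_p(T)=1$, it follows that $R_0$ is non-abelian. By Theorems \ref{t:linear} and \ref{t:known}(i), we have $R_0=T=\GL_d(2)$ with $d\in\{3,4\}$, so $K_0=K_\beta$. Each block determines a conjugacy class of complements to $O_2(K)$ in $K$, namely the stabilisers of its points. These classes are distinct, because $K_\beta$ fixes no point outside $B$. Thus $2\leqs n\leqs|H^1(T,V)|$, and Theorem \ref{t:known}(ii) gives $d=3$ and $n=2$.

The elements of $G\setminus K$ interchange the two classes of complements in $K\cong\AGL_3(2)$. Since $|\mathrm{Out}(K)|=2$, we get $G\cong\Aut(K)$, and the action is determined. So $G$ is the non-semiprimitive group $2^4{:}\GL_3(2)$ of \cite[Example 6.3]{HLZ}.
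\end{proof}

\section{The groups of types I and II}

\begin{lem}
Suppose $|E|>p$. Then $\Sigma(E)$ has an admissible subgroup if and only if $p\mid d$.
\end{lem}

\begin{proof}
If $p\nmid d$, then $H\cap E$ is a Sylow $p$-subgroup of $H$, so a transitive subgroup $H$ contains $E$. If $p\mid d$, take the elements $(a,c,\phi)$ such that $\phi$ is the $p^j$-th power map and $j\equiv\Tr_{E/\bbF_p}(a)\pmod p$. They form an admissible subgroup of index $p$.
\end{proof}

For type II we use the notation
\[
k=1+\theta,\qquad m_w(x)=w^\theta x+wx^\theta.
\]
Since $\theta$ has odd order, $x\mapsto x^k$ is bijective and $F=E\oplus F_1$, where
\[
F_1=\{z+z^\theta:z\in F\}=\ker\Tr_{F/E}.
\]
For $a\in E$ we have
\begin{equation}\label{e:gold}
a(x+h)^k+ax^k=m_{ah}(x)+ah^k.
\end{equation}
Conjugation by $(0,c,\phi)$ replaces the parameters $t,h,w,z$ by $t^\phi,ch^\phi,cw^\phi,c\bar cz^\phi$. Together with \eqref{e:gold}, this shows that $H$ normalises $M$.

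\begin{prop}\label{p:converse}
The groups of types I and II satisfy Hypothesis \ref{hyp}. Those of type II have no regular normal subgroup.
\end{prop}

\begin{proof}
In type I, the map $(a,c)\mapsto(1+a\varepsilon)\hat c$ identifies the $H$-sets $F\times F^\times$ and $R^\times$. So the $H$-orbits on $R$ are $\{0\}$, $\varepsilon R\setminus\{0\}$ and $R^\times$. The blocks are the cosets of $B=\varepsilon R$, and $K_{(B)}=H\cap F$ is non-trivial of order less than $q$.

In type II the blocks are the sets $\{x\}\times F$. Let $B=\{0\}\times F$, and consider the $H$-equivariant map
\begin{equation}\label{e:proj}
F^\times\times F\to E\times F^\times,\qquad(x,y)\mapsto(\Tr_{F/E}(y/x^k),\,x).
\end{equation}
Its fibres are the orbits of the group of maps $(x,y)\mapsto(x,y+m_w(x))$. Hence $G$ has rank $3$. If $Z=0$, then $K_{(B)}$ has $|E:H\cap E|$ orbits on $B'$. If $Z\ne0$, then $d\equiv2\pmod4$ and $E=\bbF_4$. As $H/(H\cap E)$ has even order, some $\phi$ occurring in $H$ is non-trivial on $E$. Thus $H\cap E=\bbF_2=\Tr_{F/E}(Z)$, and $K_{(B)}$ has two orbits on $B'$.

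Finally, let $N$ be a transitive normal subgroup of a group of type II. By \eqref{e:gold}, $[N,K]$ contains a map $(x,y)\mapsto(x,y+m_w(x)+b)$ with $w\ne0$. Taking commutators with $M$ and conjugating by $H$, we see that $N$ contains all maps $(x,y)\mapsto(x,y+b)$. So $N$ is not regular.
\end{proof}

\section{Periodic polynomials}\label{s:poly}

In this section $F=\bbF_q$ with $q=p^d$, and $X_0\leqs\GammaL_1(q)$ is transitive on $F^\times$ and has order divisible by $p$. Put
\[
C=X_0\cap F^\times,\qquad\nu=|C|,\qquad s=(q-1)/\nu.
\]
Let $X_0/C$ be generated by an element whose field automorphism is the $p^m$-th power map, where $m\mid d$. This element acts on $F^\times/C\cong\bbZ_s$ as an $s$-cycle of the form $j\mapsto p^mj+j_0$. Hence every prime divisor of $s$ divides $p^m-1$, and so does $4$ if $4\mid s$ (compare \cite{FK}). The stabiliser of $1$ has order $d/(ms)$, so $pms\mid d$.

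A \emph{word} is an integer $a$ with $0\leqs a\leqs q-1$, written with $d$ digits in base $p$. The places are indexed by $\bbZ_d$, and multiplication by $p$ modulo $q-1$ rotates them. Let $\rho(a)$ be the number of non-zero digits of $a$. A sum of $j$ powers of $p$ is congruent modulo $q-1$ to a word with at most $j$ non-zero digits.

\begin{lem}\label{l:sep}
Let $a,b$ be words with $a\equiv b\pmod\nu$. Then $a\equiv b\pmod{q-1}$ in each of the following cases:
\begin{itemize}
\item[{\rm(i)}] $\rho(a)+\rho(b)\leqs5$;
\item[{\rm(ii)}] $q\ne3^6$ and $\rho(a),\rho(b)\leqs3$;
\item[{\rm(iii)}] $q\ne3^6,2^{12}$, and $\rho(a)+\rho(b)$ is at most $8$, or at most $10$ if $p=2$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose $a-b\equiv j\nu\pmod{q-1}$ with $0<j<s$. If $a$ and $b$ both vanish in $c$ cyclically consecutive places, then after a rotation we have $0<|a-b|<p^{d-c}$. So the word $j\nu$ is constant in these places, and $p^c<s$. In particular,
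\[
\rho(a)+\rho(b)\geqs d/c,\qquad\text{where }c=\lceil\log_ps\rceil.
\]

Let $p$ be odd, so that $s\geqs2c$. If $p\geqs5$, or if $p=3$ and $s>2$ (which forces $m\geqs2$), then $d/c\geqs10$. If $(p,s)=(3,2)$, then $d/c=d$ is a multiple of $6$.

Let $p=2$, so that $m\geqs2$. For $s=3,5,7,9$, the integer $d$ is a multiple of $12,40,42,36$ respectively, and for $s\geqs11$ we have $d/c\geqs4s/c>10$. So $d/c>10$ unless $(d,s)=(36,9)$ or $(12,3)$. In the first case $j\nu$ is a rotation of $(000111)^6$ or $(01)^{18}$. It has $12$ disjoint pairs of adjacent unequal digits, so $\rho(a)+\rho(b)\geqs12$. In the second case $\rho(a)+\rho(b)\geqs6$. If $\rho(a)=\rho(b)=3$, then the six digits occupy alternate places, so $\nu\mid a+b$. Then $\nu\mid a$, which is impossible as $\rho(a)=3$.
\end{proof}

In particular, if $p^i+p^j\equiv p^{i'}+p^{j'}\pmod\nu$, then $\{i,j\}=\{i',j'\}$ in $\bbZ_d$.

\begin{lem}\label{l:product}
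Let $1\leqs a\leqs b$. The integer $(p^a-1)(p^b-1)$ has digit sum $(p-1)b$. Among pairs with $b<d/2$, the pair $(a,b)$ is determined by the residue of this integer modulo $q-1$, even if the residue is only known up to a factor $\pm p^j$.
\end{lem}

\begin{proof}
With exponents denoting repetition, the digits are
\[
(p-1)^{a-1}\ (p-2)\ (p-1)^{b-a}\ 0^{a-1}\ 1.
\]
This gives the digit sum. Let $b<d/2$. The negative residue has digit sum $(p-1)(d-b)$, so the sign and $b$ are determined. Also $a=1$ if and only if the non-zero digits form a single cyclic run, so let $a>1$.

For odd $p$, the longer run of non-zero digits is followed by exactly $a-1$ zeros. For $p=2$, there are two runs of ones if $a=b$. If $a<b$, there are three runs of zeros, of lengths $1$, $a-1$ and $d-a-b>1$ in cyclic order. Exactly one of them has length $1$ and follows a longer one, so again $a$ is determined.
\end{proof}

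\begin{prop}\label{p:periodic}
Let $k$ be coprime to $\nu$. Let $\Theta=\sum_{0<\kappa<q-1}b_\kappa z^\kappa\in F[z]$ be non-zero, and suppose that each of its exponents is congruent modulo $\nu$ to $kp^j$ for some $j$. If $\Theta(z+1)=\Theta(z)$, then the function $\Theta$ has degree $1$, or $p=2$ and it has degree $2$.
\end{prop}

\begin{proof}
Write $\kappa_i$ for the digits of $\kappa$. By Lucas' theorem, for every word $\gamma$ we have
\begin{equation}\label{e:lucas}
\sum_{\kappa\ne\gamma}b_\kappa\prod_i\binom{\kappa_i}{\gamma_i}=0.
\end{equation}
Call an exponent of $\Theta$ \emph{top} if its digit sum is maximal. Let $\kappa$ be top and $\kappa_i\ne0$. Taking $\gamma=\kappa-p^i$, we find $j\ne i$ such that $\kappa-p^i+p^j$ involves no carry and is a top exponent. We call any such step a \emph{move} from $\kappa$, with \emph{source} $i$ and \emph{target} $j$. For each move there is $0\ne u\in\bbZ_d$ with
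\begin{equation}\label{e:move}
\kappa(p^u-1)\equiv p^j-p^i=p^i(p^v-1)\pmod\nu,\qquad v=j-i.
\end{equation}
By Lemma \ref{l:sep}(i), distinct moves from $\kappa$ have distinct values of $u$.

\smallskip
\emph{Case 1: $s=1$, or $q\ne3^6$ and $\rho(\kappa)\leqs3$ for all top $\kappa$.}
By Lemma \ref{l:sep}(ii), the top exponents are rotations of a single word. If $p=2$, the same is true of all the exponents. Let $\kappa$ be top, let $\rho=\rho(\kappa)$, and let $a=\kappa_{i_0}$ be its largest digit.

Moves with source other than $i_0$ give $\rho-1$ further top exponents with digit $a$ in place $i_0$. So all non-zero digits of $\kappa$ equal $a$, and the existence of a move forces $a=1$. There are therefore exactly $\rho$ top exponents with digit $1$ in place $i_0$. From any one of them, the others are reached by moves with distinct sources. These moves have a common target, since their results differ from one another by a single move. So these exponents are
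\[
p^{i_0}+\sum_{l\in J\setminus\{j\}}p^l\qquad(j\in J)
\]
for a set $J$ of size $\rho$. By \eqref{e:lucas}, any two of their coefficients sum to $0$.

If $\rho\geqs3$, then $p=2$ and these coefficients have a common value $b\ne0$. Deleting three elements of $J$ gives a word $\gamma$ for which \eqref{e:lucas} reads $3b=0$, a contradiction. So $\rho\leqs2$. If $p$ is odd, then $\nu$ is even, because the $2$-part of $q-1$ exceeds that of $d$. Hence $\kappa$ is odd and $\rho=1$.

\smallskip
From now on $s>1$, so $d\geqs6$ and $q\ne2^6$. By Zsigmondy's theorem there is a prime $r$ modulo which $p$ has order $d$, and $r\mid\nu$ since $r>d$. Call a move \emph{positive} if $v=u$ and \emph{negative} if $v=-u$. In these two cases \eqref{e:move} becomes, respectively,
\[
(\kappa-p^i)(p^u-1)\equiv0,\qquad(\kappa+p^j)(p^u-1)\equiv0\pmod\nu.
\]
Reducing modulo $r$, we see that the positive moves from $\kappa$ have a common source, and that the negative ones have a common target $j_0$. We will use the following observation.

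\smallskip
$(*)$ \emph{Suppose that all moves from $\kappa$, and from the exponents reached from $\kappa$ by one move, are negative. Then $\epsilon:=\kappa+p^{j_0}$ equals $\sum_{j\in J}p^j$ for a set $J$, each $\epsilon-p^j$ with $j\in J$ is top, and any two of their coefficients sum to $0$.}

\smallskip
Indeed, $j_0$ is not a source, so $\kappa_{j_0}=0$. If $\kappa_i\ne0$, then the move from $\epsilon-p^i$ back to $\kappa$ has target $i$, so in the same way $\kappa_i=1$. Now apply \eqref{e:lucas} with $\gamma=\epsilon-p^j-p^{j'}$.

\smallskip
\emph{Case 2: $q=3^6$.}
Here $\nu=4\cdot7\cdot13$. Reducing \eqref{e:move} modulo $4$ and $13$ gives $\gcd(u,6)=\gcd(v,6)$, so $v=\pm u$. A move with $u=3$ is both positive and negative. Any other move forces $k\in\la3\ra$ or $k\in-\la3\ra$ modulo $13$, according to its sign, and these two cosets are distinct. Hence either all moves are positive, or all are negative. In the first case every top exponent has one non-zero digit, which must be $1$. In the second case $(*)$ gives $|J|=2$. So $\Theta$ has degree $1$.

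\smallskip
\emph{Case 3: $q\ne3^6$ and $\rho(\kappa)\geqs4$ for some top $\kappa$.}
Here $d\geqs10$, and there are moves from $\kappa$ with four distinct sources. We derive a contradiction in three steps. Let $|u|$ be the representative of $\pm u$ in $[1,d/2]$. If $d$ is even and $q\ne2^{12}$, let $r'$ be a prime modulo which $p$ has order $d/2$; again $r'\mid\nu$.

\emph{Step 1. Every move from $\kappa$ is positive or negative.} Suppose that a move has $|u|\ne|v|$. First let $q\ne2^{12}$. Reduction modulo $r'$ shows that, for any move, $u=d/2$ if and only if $v=d/2$. For a second move with parameters $u',v'$, the congruence \eqref{e:move} and Lemma \ref{l:sep}(iii) give
\[
(p^u-1)(p^{v'}-1)\equiv p^h(p^{u'}-1)(p^v-1)\pmod{q-1}
\]
for some $h$. By Lemma \ref{l:product}, either $u'=d/2$ or $|u'|=|u|$. So there are at most three moves, a contradiction.

Now let $q=2^{12}$, so $\nu=3\cdot5\cdot7\cdot13$. Then \eqref{e:move} gives $\gcd(u,12)=\gcd(v,12)$. Hence $\{|u|,|v|\}=\{1,5\}$ and $\kappa\equiv\pm2^h31^{\pm1}\pmod\nu$. A positive or negative move would give $31\in\pm\la2\ra$ modulo $65$ or modulo $91$. A move with $|u|$ and $|v|$ interchanged would give $31^2\in\pm\la2\ra$ modulo $65$. All of these are false, so there are at most two moves, a contradiction.

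\emph{Step 2. Every move from $\kappa$ is negative.} There are at least three negative moves. Put $\epsilon=\kappa+p^{j_0}$.

Let $q\ne2^{12}$, and suppose that a move with source $i$ is not negative, so that $u\ne d/2$. Take a negative move with $u'\ne d/2$. Then $(p^i+p^{j_0})(p^u-1)(p^{u'}-1)$ vanishes modulo $\nu$, and hence modulo $q-1$ by Lemma \ref{l:sep}(iii). Reduction modulo $r$ gives $i-j_0=d/2$. So $p^{d/2}-1$ divides $(p^u-1)(p^{u'}-1)$, which is impossible modulo $r'$.

Let $q=2^{12}$. The subgroup $\Gamma=\{u\in\bbZ_{12}:\nu\mid\epsilon(2^u-1)\}$ has order at least $4$, so it contains $6$. A positive move has source $j_0+6$, as one sees modulo $13$. Thus the word $\epsilon$ has at least five non-zero digits, all in places belonging to $j_0+\Gamma$. Hence $2\in\Gamma$, so $455\mid\epsilon$ and the word $\epsilon$ has period $6$. Either $\Gamma=\bbZ_{12}$, or all six places of $j_0+\Gamma$ are occupied, and in both cases $\nu\mid\epsilon$. Now \eqref{e:move} and Lemma \ref{l:sep}(i) show that every move is negative.

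\emph{Step 3. The contradiction.} An exponent reached from $\kappa$ by a move also has at least four non-zero digits, so $(*)$ applies with $|J|\geqs5$. Thus $p=2$, the exponents $\epsilon-2^j$ with $j\in J$ have equal coefficients, and $\nu\mid\epsilon(2^u-1)$ for all $u\in J-J$.

Choose distinct $j_1,j_2,j_3\in J$ whose differences generate a subgroup $\Gamma'$ of $\bbZ_d$ of order at least $4$, and put $a=2^{j_1}+2^{j_2}+2^{j_3}$. In \eqref{e:lucas} with $\gamma=\epsilon-a$, three known terms have non-zero sum. So $\Theta$ has a further exponent $\gamma+\delta$, where $\rho(\delta)\leqs2$ and $\delta$ is not the sum of two of the terms of $a$. We have $\gamma+\delta\equiv2^h(\epsilon-2^{j_0})\pmod\nu$ for some $h$. Putting $b=\delta+2^{h+j_0}$, we obtain
\[
a-b\equiv\epsilon(1-2^h)\pmod\nu.
\]
It suffices to prove that $a\equiv b\pmod{q-1}$, since this contradicts the choice of $\delta$. For $q=2^{12}$, this follows from $\nu\mid\epsilon$ and Lemma \ref{l:sep}(ii).

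Otherwise, let $u=j_2-j_1$ or $j_3-j_1$. Then $(a-b)(2^u-1)$ is divisible by $\nu$, and after one cancellation it is a signed sum of at most ten powers of $2$. So it is divisible by $q-1$. Hence
\[
b\equiv a+y\,\frac{q-1}{Q-1}\pmod{q-1},\qquad\text{where }Q=2^{d/|\Gamma'|}\text{ and }0\leqs y\leqs Q-2.
\]
After a rotation we may assume that $j_1=0$. Then the $|\Gamma'|\geqs4$ digits of the right-hand side in base $Q$ are all $y$ or $y+1$. As $b$ is a sum of at most three powers of $2$, we get $y=0$, as required.
\end{proof}

\section{The proof of Theorem \ref{thm:D}}

Throughout this section we assume Hypothesis \ref{hyp} and use the notation introduced before Lemma \ref{l:basic}. Note that $p$ divides $|X_{x,y}|$.

\subsection{The groups with $G^\calB$ almost simple}

\begin{lem}\label{l:PSL}
If $X$ has socle $\PSL_a(q)$ with $a\geqs3$, acting on projective points, then $(n,|B|)=(7,4)$ or $(15,8)$.
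\end{lem}

\begin{proof}
The group $Q_x$ of elations with centre $x$ is a non-cyclic abelian minimal normal subgroup of $X_x$, so it is trivial on $V$ by Lemma \ref{l:normal}. The group $X_x/Q_x\leqs\GammaL_{a-1}(q)$ contains $\SL_{a-1}(q)$, and it induces at least $\PGL_{a-1}(q)$ on the lines through $x$. By Lemma \ref{l:basic}(ii), $T$ is its quotient by a group of scalars.

We claim that $p\mid q$, and that $V$ is the natural module for $\SL_{a-1}(q)$ or its dual. This is clear for $(a,q)=(3,2)$. For $(3,3)$, Lemma \ref{l:normal} gives $T=\GL_2(3)$, and then $p=3$ since $|X_{x,y}|=36$. In the other cases we apply Theorem \ref{t:linear}. As $T$ induces $\PGL_{a-1}(q)$ on its non-abelian composition factor, the only alternative is $(a,q)=(3,5)$ with $|V|=2^4$ or $3^4$. But then an element of order $5$ in $T$ is irreducible, whereas one of them stabilises $W$. This proves the claim. It remains to obtain a contradiction when $q>2$ or $a\geqs5$.

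Let $\ell$ be the line through $x$ and $y$. Since $Q_x$ is transitive on $\ell\setminus\{x\}$ and trivial on $K/K_{(x)}$, the subgroup $K_{(x)}+K_{(y)}$ depends only on $\ell$. The quotient $\overline V=K/(K_{(x)}+K_{(y)})$ is centralised by
\[
\la Q_z:z\in\ell\ra=Q_\ell{:}\SL_2(q),\qquad Q_\ell=\Hom_{\bbF_q}(\bbF_q^a/\ell,\ell).
\]
Choose an origin in every block. For an element $g\in X$ fixing $\ell$ pointwise, a lift of $g$ moves the origin of each block $z\in\ell$ by some $t_z\in K/K_{(z)}$. The image $c_{zz'}(g)$ of $t_{z'}-t_z$ in $\overline V$ is independent of the lift. Moreover, $c_{zz'}$ is the cocycle describing the action on the $K$-orbits in $z\times z'$. Clearly
\begin{equation}\label{e:add}
c_{zz'}+c_{z'z''}=c_{zz''}.
\end{equation}

Suppose $Q_\ell$ is non-trivial on $A$. By \eqref{e:add}, restriction to $Q_\ell$ gives a non-zero $\SL_2(q)$-homomorphism from the sum-zero submodule of the permutation module $\bbF_p^{\,\ell}$ to $\Hom(Q_\ell,\overline V)$. The former is the Steinberg module, which is absolutely irreducible of dimension $q$, and the latter is a sum of natural modules. So $q=2$ and $a\geqs5$. Then $\overline V$ is trivial or isomorphic to $\bbF_2^a/\ell$ as an $\SL_{a-2}(2)$-module, while $Q_\ell$ is a sum of copies of $(\bbF_2^a/\ell)^*$. So there is no non-zero equivariant map $Q_\ell\to\overline V$, a contradiction.

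Thus $Q_\ell$ is trivial on $A$. The group $\SL_2(q)$ is $2$-transitive on $\ell$ and centralises both $\overline V$ and $Y=\SL_{a-2}(q)$. So all the $c_{zz'}$ with $z\ne z'$ have the same class in $H^1(Y,\overline V)$, and this class is zero by \eqref{e:add}. By Lemma \ref{l:basic}(i), $Q_\ell Y$ is trivial on $A$, and hence so is $X_{x,y}\cap\PGL_a(q)$. For $q=2$ this contradicts transitivity. For $q>2$ this group contains the diagonal subgroup of $\SL_{a-1}(q)$, which has no trivial composition factor on $V$. This is again a contradiction.
\end{proof}

\begin{prop}\label{p:as}
If $X$ is almost simple, then $(n,|B|)=(7,4)$ or $(15,8)$.
\end{prop}

\begin{proof}
We consider the $2$-transitive groups not covered by Lemma \ref{l:PSL}. If $X=\PSL_2(8).3$ and $n=28$, then $p=2$ and $2^d-1\mid54$. So $d=2$, contrary to Lemma \ref{l:basic}(iii).

Suppose that the socle is $\PSL_2(q)$, $\PSU_3(q)$, ${}^2B_2(q)$ or ${}^2G_2(q)$ in its natural action. The unipotent radical $Q$ of $X_x$ has non-trivial image in the soluble group $T$, by Lemma \ref{l:basic}(ii). The chief factors of $X_x$ in $Q$ have order $q$ or $q^2$, so $q$ is prime by Lemma \ref{l:normal}. For $\PSU_3(q)$, the group $T$ would have the chief factor $Q/\Phi(Q)$ of odd order $q^2$, contrary to Theorem \ref{t:linear}. For $\PSL_2(q)$ with $q\geqs5$, we get that $T\cong X_x=\bbZ_q{:}\bbZ_h$ is a Frobenius group. Then $V$ is a free $\bbZ_h$-module, so $\bbZ_h$ fixes a non-zero vector, $p^d-1=q$ and $p\mid h\mid d$. This forces $q=3$, a contradiction.

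In all remaining cases $X_x$ is almost simple and its socle is transitive on $\calB\setminus\{x\}$, so $T\cong X_x$. By Theorem \ref{t:linear}, either $X=A_7$ and $(n,|B|)=(15,8)$, or $|V|=16$ and $n\in\{6,7,8,9,11,36\}$. In the latter case Lemma \ref{l:basic}(iii) gives $e=2$ and $(n,b)=(6,2)$ or $(11,3)$. We cannot have $n=11$, since $\mathrm M_{10}$ does not embed in $\GL_4(2)$, and $|X_{x,y}|=6$ for $X=\PSL_2(11)$.

So let $n=6$, and let $U_z\leqs K^*$ be the annihilator of $K_{(z)}$. Since $b=e=2$, we have $U_z=(U_z\cap U_x)\oplus(U_z\cap U_y)$ for $z\ne x,y$. Hence $K^*=U_x+U_y$ has dimension $6$. A $3$-cycle in $X_{x,y}$ has no non-zero fixed vector in the natural $\SL_2(4)$-modules $U_x$ and $U_y$. So $A_6$ has no trivial composition factor on $K^*$. This is impossible, as its non-trivial irreducible modules over $\bbF_2$ have dimension $4$ or $16$.
\end{proof}

\subsection{The groups with $G^\calB$ affine}

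Now let $X=F{:}X_0$, identify $\calB$ with the elementary abelian group $F$, and take $(x,y)=(0,v)$. The translations identify all the modules $K/K_{(z)}$ with $V$. Choosing an origin in each block, we obtain
\[
\Omega=F\times V,\qquad G\leqs\calF{:}X,\qquad K=G\cap\calF.
\]
Here $\calF$ is the group of all functions $f:F\to V$, acting by $(x,y)\mapsto(x,y+f(x))$, and the element $x\mapsto gx+h$ of $X$ acts by $(x,y)\mapsto(gx+h,gy)$. A change of origins amounts to conjugation by an element of $\calF$. We identify $V$ with the constant functions, and write $\Lambda$ for the group of additive functions in $K$.

\begin{lem}\label{l:char}
We have $n=p^d$, $V\leqs K$ and $\Lambda\ne0$.
\end{lem}

\begin{proof}
Suppose that $p\nmid n$. The group $G$ defines a class in $H^1(X,\calF/K)$. This class is non-zero, for otherwise we could take $G=K{:}X$, and $X_{0,v}$ would fix a point of $A$. As $H^1(X,\calF/K)\cong H^1(X_0,V/(V\cap K))$, we get $H^1(X_0,V)\ne0$. So $O_{p'}(X_0)$ is trivial on $V$, and hence so is the Fitting subgroup of $X_0$. We now use Theorem \ref{t:linear} and Lemma \ref{l:basic}.

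If $X_0\leqs\GammaL_1(r^m)$ with $r$ prime, then $3\leqs p^d-1\leqs m$. So $2^m-1\leqs m(m-1)$, which is false. For the other soluble groups, $|T|$ divides $6$ or $20$. Then $p^d=4$ and $n\leqs7$, which is also false.

Let $X_0$ be insoluble. If $X_0^\infty$ is trivial on $V$, then it is intransitive on $F\setminus\{0\}$. It is then $\SL_2(5)$ and $|T|\leqs2$, which is absurd. So $T^\infty$ is simple, and it is a composition factor of transitive linear groups in two characteristics. This leaves $(p^d,n)=(8,49)$, or $p^d=16$ and $n\in\{5^2,9^2,11^2,19^2,29^2,59^2\}$. None of these satisfies Lemma \ref{l:basic}(iii).

Thus $n=p^m$. The $p$-group $F$ fixes a non-zero element of $K$, which is a constant function, and so $V\leqs K$. As $K_{(B)}\ne1$, there is a non-constant function in $K$, and taking differences gives $\Lambda\ne0$. The number $b$ in Lemma \ref{l:basic}(iii) is the order of
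\[
\{x\in F:\lambda(f(x)-f(0))=0\text{ for all }f\in K\},
\]
where $\lambda\ne0$ is a linear form on $V$. This set is a subgroup, so $b=p^j$ and
\[
(p^m-1)(p^e-1)=(p^d-1)(p^j-1).
\]
Here $e<d$, so $j<m$. Comparing digit sums by Lemma \ref{l:product}, we get $m=d$.
\end{proof}

It follows that $W=\{f(v)-f(0):f\in K\}$. We identify $A$ with $V/W$ by sending $((0,y),(v,y'))$ to $y'-y+W$. Let $P$ be the preimage of $F$ in $G$, and note that $V\leqs Z(P)$.

\begin{lem}\label{l:regular}
Let $p=2$, and suppose that $N$ is regular on $\Omega$ with $V\leqs N\leqs P$. Let $\beta:F\times F\to V$ be a biadditive map such that $h\mapsto\beta(h,h)$ is the squaring map of $N$. Then $N$ is $\calF$-conjugate to the group of maps $(x,y)\mapsto(x+h,y+\beta(h,x)+b)$, where $h\in F$ and $b\in V$.
\end{lem}

\begin{proof}
The two groups have the same squaring map, and so they define the same class in $H^2(F,V)$. Since $\calF$ is a free $\bbF_2F$-module, the connecting map $H^1(F,\calF/V)\to H^2(F,V)$ is injective.
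\end{proof}

\subsection{The one-dimensional case}

Here $F=\bbF_q$, $X_0\leqs\GammaL_1(q)$ and $v=1$, and we use the notation of Section \ref{s:poly}.

\begin{lem}\label{l:monomial}
We may assume that $V=F$, that $C\leqs G$, and that $x^k\in K$, where either $k=1$, or $p=2$ and $k=1+2^u$ with $0<u<d$. Moreover, $x\mapsto x^k$ is bijective, and each element $x\mapsto cx^\phi$ of $X_0$ acts on $V$ as $y\mapsto c^ky^\phi$.
\end{lem}

\begin{proof}
The cyclic group $X_{0,1}\leqs\Aut(F)$ induces a regular $p$-group on $A$. So its Sylow $p$-subgroup $\la\sigma\ra$ is transitive on $A$, and $X_{0,1}$ fixes a non-zero linear form on $V$. As $X_0$ is transitive on the $q-1$ non-zero forms, $X_{0,1}$ is the full stabiliser of this form. Hence $C$ is faithful on $V$.

Since $\nu>p^{d/2}-1$, Lemma \ref{l:normal} allows us to take $V=F$, with $c\in C$ acting as $c^k$ for some $k$ coprime to $\nu$. Then $\sigma$ acts $\sigma$-semilinearly, so $V$ is a free $\la\sigma\ra$-module.

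Write $X_0=D{:}\la\sigma\ra$, where $D\geqs C$ is a $p'$-group. We may choose the origins so that $D\leqs G$. By the Frattini argument, $G$ contains an element $f\sigma$ with $f\in\calF$ fixed by $D$. In particular, $f(0)=0$. Now
\[
f_0=(f\sigma)^{|\sigma|}=\sum_i\sigma^if
\]
lies in $K$ and is fixed by $X_0$. If $f_0(1)=0$, then $f(1)=y-\sigma y$ for some $y\in V$. Then $f\sigma$ fixes $(0,0)$ and $(1,y)$, contrary to the transitivity of $\la\sigma\ra$ on $A$. So $f_0\ne0$.

All exponents of $f_0$ are congruent to $k$ modulo $\nu$. Choose $\mu\ne0$ with $\Tr(\mu W)=0$, and put $\Theta=\Tr(\mu f_0)$. Then $\Theta(z+1)=\Theta(z)$. No terms cancel in forming the trace, since the numbers $kp^j$ with $j\in\bbZ_d$ are distinct modulo $\nu$. By Proposition \ref{p:periodic} and Lemma \ref{l:sep}(i), $f_0$ is a monomial whose exponent has digit sum $1$, or digit sum $2$ with $p=2$. Adjusting the identification $V=F$ by a field automorphism and a scalar, we get $f_0=x^k$ with $k$ as stated. The last assertion follows from the $X_0$-invariance of $f_0$.
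\end{proof}

We keep $\mu\ne0$ with $\Tr(\mu W)=0$. If $f=\sum_ia_ix^{p^i}\in\Lambda$, then $c^{-k}f(c)\in W$ for all $c\in C$, so
\begin{equation}\label{e:char}
\sum_{i,j\in\bbZ_d}(\mu a_i)^{p^j}c^{\,p^j(p^i-k)}=0\qquad(c\in C).
\end{equation}
We will apply the linear independence of the characters of $C$ to this identity.

\begin{prop}\label{p:I}
If $k=1$, then $G$ is of type I.
\end{prop}

\begin{proof}
By Lemma \ref{l:sep}(i), the characters in \eqref{e:char} with $i\ne0$ are non-trivial and distinct. So $\Lambda$ consists of maps $ax$ with $a\in W$. Suppose that $f\in K$ has degree $2$. Its polarisation $f(x+h)-f(x)-f(h)+f(0)$ is symmetric and $F$-linear in $x$, so it equals $ahx$ with $a\ne0$. Then $aF\subseteq W$, which is false. Hence $K=\{ax+b:a\in W,\ b\in F\}$. Thus $P/V$ is a central extension of $F$ by $K/V$, and $C$ centralises $K/V$.

We claim that $P/V$ is abelian. If $p=2$ and $\tau\in P$ induces the translation by $h\ne0$, then $\tau^2\in K$ is a function with period $h$, and so is constant. If $p$ is odd, then $d\geqs3$ and $p^i+p^j\not\equiv0\pmod\nu$ for all $i,j$. So the $C$-invariant commutator map $F\times F\to K/V$ is zero. This proves the claim.

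By coprime action, $P/V=K/V\times N/V$, where $N/V=[P/V,C]$. The group $N$ is regular, and it is normal in $G$ because $PC\normeq G$. Its commutator map $F\times F\to V$ is a sum of terms $a_{ij}x^{p^i}y^{p^j}$ with $p^i+p^j\equiv1\pmod\nu$. This congruence forces $i=j$, and as the map is alternating, $N$ is abelian.

Both $C$-composition factors of $N$ are isomorphic to $F$. So $N$ is a module over the corresponding Galois ring factor of $(\bbZ/p^2\bbZ)[C]$, and it is either free of rank $1$ or isomorphic to $F^2$. The stabiliser $H$ of $(0,0)$ has the normal subgroup $K_{(B)}\times C$. It therefore normalises $C$ and acts semilinearly on $N$, inducing the same map $x\mapsto cx^\phi$ on $N/V$ and on $V$. In both cases we can thus identify $N$ with a ring $R$ as in the definition of type I, in such a way that $H\leqs\Sigma(F)$. Finally, $H$ is transitive on $R^\times$ and $H\cap F=W$, so $H$ is admissible.
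\end{proof}

\begin{prop}\label{p:II}
If $p=2$ and $k=1+2^u$, then $G$ is of type II.
\end{prop}

\begin{proof}
Let $\theta$ be the $2^u$-th power map, with fixed field $E$. As $x^k$ is bijective, $\theta$ has odd order. Since $d$ is even, $u$ is even and $d\geqs6$. We may replace $u$ by $d-u$, so we assume that $u\ne d/2-1$. By \eqref{e:gold}, every $m_w$ lies in $K$. Hence $F_1\leqs W$ and $\mu\in E$. Also $1\in W$.

\emph{Step 1. The group $\Lambda$.} Suppose that $a_i\ne0$ in \eqref{e:char} with $i\ne0,u$. Then the character $c^{2^i-k}$ is repeated. By Lemma \ref{l:sep}(ii), there are $i'$ and $j\ne0$ with
\[
1+2^u+2^{i'+j}\equiv2^j+2^{j+u}+2^i\pmod{q-1}.
\]
If there is no carry, then $\{j,j+u\}=\{0,u\}$, which is impossible since $2u\ne0$. So there is a carry on each side, and one of $\{1,u\}$, $\{0,u+1\}$ equals one of $\{j+1,j+u\}$, $\{j,j+u+1\}$. The only solutions have $j=d/2$, with $(u,i)=(d/2+1,d/2)$ or $(d/2-1,-1)$. We have excluded the second.

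When $u=d/2+1$ we have $E=\bbF_4$, and $\Tr(\mu)=0$ gives $\mu=1$. Now \eqref{e:char} yields $a_0=a_u^\theta$, and also $a_{d/2}=\bar a_{d/2}$ in this special case. As $\Lambda$ is $C$-invariant, we conclude that
\[
\Lambda=\{m_w+z\bar x:w\in F,\ z\in Z\},
\]
with $Z$ as in the definition of type II.

\emph{Step 2. The group $K$.} The polarisation of an element of $K$ of degree $2$ lies in $\Lambda$ as a function of either variable. If $u=d/2+1$, the coefficient of $\bar x$ in it has the form $bh+b'h^\theta$. This lies in $\bbF_{2^{d/2}}$ for all $h$ only if $b=b'=0$. So in all cases the quadratic part is $ax^k$, and $am_h\in\Lambda$ gives $a\in E$.

The differences of a function of degree $3$ involve at least three distinct quadratic monomials. Hence every function whose differences all lie in $K$ has degree at most $2$. Averaging over $C$, we obtain
\[
K=E_0x^k\oplus\Lambda\oplus V,\qquad1\in E_0\leqs E.
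\]
Here $E_0\ne E$, because $W\ne V$.

\emph{Step 3. The group $P$.} Let $K_1=\Lambda\oplus V$. Then $P/K_1$ is a central extension of $F$ by $E_0$ with a $C$-invariant squaring map. This map is zero by Lemma \ref{l:sep}(i). Let $P_1/K_1$ be a $C$-invariant complement to $K/K_1$. Then $P_1/V$ is a central extension of $F$ by $\Lambda$. Its squaring map $Q$ is $C$-equivariant of degree at most $2$, so Lemma \ref{l:sep}(i) gives
\[
Q(h)=m_{\alpha h}+\alpha'h\bar h\bar x\qquad(\alpha\in F,\ \alpha'\in Z).
\]
For $\tau,\tau'\in P_1$ we have $[\tau^2,\tau']=[[\tau,\tau'],\tau]$, since $K$ is elementary abelian. If $\tau,\tau'$ induce the translations by $h,h'$, this says that
\[
Q(h)(h')=\big(Q(h+h')+Q(h)+Q(h')\big)(h).
\]
That is, $(\alpha h)^\theta h'+\alpha hh'^\theta=\alpha'\bar h^2h'$ for all $h,h'$, and hence $\alpha=\alpha'=0$.

So $P_1/V$ is elementary abelian, and $K_1/V$ has a $C$-invariant complement $N/V$. The group $N$ is regular, and by $C$-equivariance its squaring map is $h\mapsto th^k$ for some $t\in F$. By Lemma \ref{l:regular}, $N$ is $\calF$-conjugate to
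\[
N_t=\{(x,y)\mapsto(x+h,\ y+th^\theta x+b):h,b\in F\}.
\]
The conjugating elements form a $C$-invariant coset, so one of them centralises $C$. Thus we may assume that $P=KN_t$ and $C\leqs G$. Conjugation by $ax^k$ replaces $KN_t$ by $KN_{t+a+a^\theta}$, so we may also assume that $t\in E$.

\emph{Step 4. The group $G$.} By the Frattini argument, $G=PH$ with $H=N_G(C)$. An element of $H$ has the form $fg$, where $f$ is fixed by $C$ and $g\in X_0$ is a map $x\mapsto cx^\phi$. As it normalises $P$, we have
\[
f(x+h)+f(x)+(t+t^\phi)h^\theta x\in K\qquad(h\in F).
\]
As in Step 2, $f$ has degree at most $2$, and so $f=ax^k$ by Lemma \ref{l:sep}(i). The displayed condition then gives $a+a^\theta=t+t^\phi\in F_1\cap E=0$. Thus $H\leqs\Sigma(E)$, $H\cap E=E_0$ and $G=M{:}H$, where $M=\Lambda N_t$.

Finally, the point stabiliser $\Lambda H$ is transitive on $F^\times\times F$. Under \eqref{e:proj}, an element of $\Lambda$ changes the first coordinate by an element of $\Tr_{F/E}(Z)\leqs\bbF_2\leqs E_0$. So $H$ is transitive on $E\times F^\times$, and is admissible.
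\end{proof}

\subsection{The remaining affine groups}

We now assume that $X_0$ is not one-dimensional and that $n\notin\{8,9,16,25,81\}$, and we seek a contradiction. Since $p$ divides $|X_0|$, Theorem \ref{t:linear} shows that $S=X_0^\infty$ is $\SL_a(q)$, $\Sp_a(q)$ or $G_2(q)'$ with $F=\bbF_q^a$, or that $X_0=\SL_2(13)$ with $n=3^6$. In all cases $S$ is transitive on $F\setminus\{0\}$, so it is non-trivial on $V$.

Let $S\ne\SL_2(13)$ or $n\ne3^6$. Applying Theorem \ref{t:linear} to $T$, we see that the $\bbF_pS$-module $V$ is $F$, or its dual $F^*$, or the twist of $F$ by a graph automorphism of $S=\Sp_4(q)$ with $q$ even. Write $\ell=\bbF_qv$.

\begin{lem}\label{l:dual}
Unless $(n,X_0)=(3^6,\SL_2(13))$, we have $V\cong F^*$ as $\bbF_pS$-modules.
\end{lem}

\begin{proof}
Suppose that $V$ is a graph twist of $F$. Over $\bbF_q$, the module $\Hom(F,V)$ is the direct sum of the modules $\Hom(F_i,V_j)$, where $F_i$ and $V_j$ are the Galois conjugates of $F$ and $V$. These summands are irreducible and pairwise non-isomorphic, by the tensor product theorem for $\Sp_4$ in characteristic $2$ \cite[\S11]{St}. So $\Lambda\otimes\bbF_q$ contains one of them. Then $W\otimes\bbF_q$ contains some $V_j$, and $W=V$, a contradiction.

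It remains to exclude $S=\SL_a(q)$ with $a\geqs3$ and $V=F$. Here $W\leqs\ell$, so $f(y)-f(x)\in\bbF_q(y-x)$ for all $f\in K$. Thus every $f\in K$ with $f(0)=0$ is a scalar map. Let $A'$ be the quotient of $A$ over $F/\ell$, and write $S_v=Q{:}\SL_{a-1}(q)$.

Let $g,g'\in Q$ be the transvections $z\mapsto z+\varphi(z)v$ and $z\mapsto z+\varphi'(z)v$, where $\varphi,\varphi'$ are independent. Take lifts $fg,f'g'\in G$ with $f(0)=f'(0)=0$. Since $g$ and $g'$ commute, the function $(g-1)f'-(g'-1)f$ lies in $K$, so it is a scalar $\alpha$. Evaluating at $v$ gives
\[
\alpha=\varphi(f'(v))-\varphi'(f(v)).
\]
For $h\in\ker\varphi$, the translation by $h$ commutes with $g$, so $f(h+v)-f(h)\equiv f(v)\pmod\ell$. Evaluating at a vector $x$ with $\varphi(x)=0$ and $\varphi'(x)=1$, we therefore get $\alpha x\equiv f(v)\pmod\ell$. Hence $\varphi'(f(v))=\alpha$, and by symmetry $\varphi(f'(v))=-\alpha$. So $3\alpha=0$.

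If $p=3$, then some involution in $C_S(g)$ negates $v$ and fixes $x$. This gives $f(-v)\equiv f(v)\pmod\ell$, whereas $h=-v$ above gives $f(-v)\equiv-f(v)$. In all cases $f(v)\in\ell$, so $Q$ is trivial on $A'$.

By Lemma \ref{l:basic}(i), the orbits of $\SL_{a-1}(q)$ on $A'$ have a common length $p^j>1$. Theorem \ref{t:known} now forces $(a,q)=(4,2)$, contrary to $n\ne16$.
\end{proof}

The next three lemmas use the following construction. Suppose that $Y\leqs X_0$ is transitive on $F\setminus\{0\}$, that $V=F^*$ as a $Y$-module, and that $\la W,v\ra=0$ under the natural $\bbF_p$-valued pairing. Then $\la f(y)-f(x),y-x\ra=0$ for all $f\in K$. If also $f(0)=0$, then $\la f(x),y\ra=-\la f(y),x\ra$, so $f$ is additive. Thus $K=\Lambda\oplus V$, and $\Lambda$ consists of alternating forms.

For $g\in F{:}Y$ with lift $fg\in G$, put
\[
\gamma_g(x,y)=\la f(y)-f(x),\,y-x\ra.
\]
This does not depend on the lift, and $g\mapsto\gamma_g$ is a cocycle with values in the permutation module on unordered pairs. It has the following properties.
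\begin{itemize}
\item[(P1)] On the stabiliser of a pair $\pi$, the map $g\mapsto\gamma_g(\pi)$ is a homomorphism, and $\gamma_{hgh^{-1}}(h\pi)=\gamma_g(\pi)$ for all $h\in F{:}Y$. An element $g\in Y_v$ acts on $V/v^\perp\cong\bbF_p$, viewed as an image of $A$, by adding $\gamma_g(0,v)$.
\item[(P2)] If the $\la g\ra$-orbit of $\pi$ has length $j$, then the sum of $\gamma_g$ over this orbit is $\gamma_{g^j}(\pi)$.
\item[(P3)] If $a_x\in\bbF_p$ satisfy $\sum a_x=0$ and $\sum a_xx=0$, then $\sum_{\{x,y\}}a_xa_y\gamma_g(x,y)=0$.
\end{itemize}
The first two follow from the cocycle identity. The sum in (P3) equals $\sum_xa_x\la f(x),\sum_ya_y(x-y)\ra=0$. (This is the equilibrium stress attached to an affine dependency, as in rigidity theory.) When $p=2$, it follows from (P1) that there is a constant $\eta$ such that
\begin{equation}\label{e:swap}
\gamma_g(x,y)=\gamma_g(0,x+y)+\eta\quad\text{whenever $g\in Y$ interchanges $x$ and $y$.}
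\end{equation}
Here $\eta=\gamma_\tau(0,v)$, where $\tau$ is the translation by $v$.

\begin{lem}\label{l:generic}
Either $n=2^6$ and $S$ is $G_2(2)'$ or $\Sp_6(2)$, or $(n,X_0)=(3^6,\SL_2(13))$.
\end{lem}

\begin{proof}
Suppose not, and take $V=F^*$ as an $S$-module. The fixed space of $O_p(S_v)$ on $F$ is $\ell$, so $W+\ell^\perp=W+[V,O_p(S_v)]$ is a proper subspace of $V$. Let $A'$ be the corresponding quotient of $A$. The group $S_v$ acts on it by translations.

\emph{Case 1: $S_v$ is trivial on $A'$.} The normaliser of $S$ in $\GL(F)$ is $\widehat S{:}\Aut(\bbF_q)$, where $\widehat S/S$ is a $p'$-group. By Lemma \ref{l:basic}(i), $X_{0,v}$ induces a cyclic $p$-group on $A'$. So it fixes a non-zero form on $V/(W+\ell^\perp)$. After rescaling the identification $V=F^*$, this form is $v$. As $X_0=SX_{0,v}$, the identification is then $X_0$-equivariant, and we take $Y=X_0$.

There is a non-zero homomorphism $\chi:X_0/S\to\bbF_p$ such that $\gamma_g(x,y)=\chi(g)$ whenever $g\in X_0$ fixes the distinct points $x$ and $y$. By Sylow's theorem, we may assume that $\chi(\sigma)\ne0$ for a field automorphism $\sigma\in X_0$ fixing a basis $e_1,\dots,e_a$.

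If $p$ is odd, then (P3) for the parallelogram $0,e_1,e_2,e_1+e_2$ gives $2\chi(\sigma)=0$, a contradiction. If $p=2$, then $\bbF_4\subseteq\bbF_q$, and we apply (P3) to the six points of $\bbF_4^\times e_1\cup\bbF_4^\times e_2$. If $\sigma$ fixes them all, the sum is $15\chi(\sigma)$. Otherwise $\{e_1,e_2\}$ contributes $\chi(\sigma)$, the two pairs reversed by $\sigma$ cancel by \eqref{e:swap}, and each remaining orbit contributes $\chi(\sigma^2)=0$. So again $\chi(\sigma)=0$, a contradiction.

\emph{Case 2: $S_v$ is non-trivial on $A'$.} Then $S_v$ is not perfect, so by our exclusions $S=\SL_3(3)$ or $\SL_2(q)$. Take $Y=S$, and rescale so that $\la W,v\ra=0$ and $g\mapsto\gamma_g(0,v)$ is non-zero on $S_v$. By (P1), $\gamma_g(x,y)$ depends only on $\pm(y-x)$ when $g\in S_v$ and $x,y\in\ell$. This rules out $\SL_3(3)$, in which $\mathrm{diag}(-1,-1,1)$ negates $v=e_1$ and inverts $S_v/S_v'$.

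So $S=\SL_2(q)$, where $q\geqs7$ and $q\ne9$. Write $S_v=\{g_b:b\in\bbF_q\}$. Conjugating by diagonal matrices, we find $\mu\ne0$ with
\[
\gamma_{g_b}(0,zv)=\Tr(\mu bz^{-2})\qquad(z\in\bbF_q^\times).
\]

Let $q$ be odd. Take a lift $fg$ of $g\in S_v$ with $f(0)=0$, and put $\gamma(x)=\la f(x),x\ra$. For $x,y\in\ell$ we have
\[
\gamma(y-x)=\gamma(x)+\gamma(y)-\la f(x),y\ra-\la f(y),x\ra.
\]
Taking two differences in $x$ and two in $y$, we see that $\gamma$ has degree at most $3$ on $\ell$. So $z^{q-3}$ has degree at most $3$. That is, $(p-1)\log_pq-2\leqs3$, which is false.

Let $q$ be even. Let $v_1,v_2,v_3\in\ell$ be non-zero with sum $0$. For $1\ne g\in S_v$, choose $x_i$ with $x_i+gx_i=v_i$. Applying (P2), (P3) and \eqref{e:swap} to the six points $x_i,gx_i$, we get $\sum_i\gamma_g(0,v_i)=\eta$. The left-hand side is additive in $g$, so $\eta=0$. Hence $z^{-2}+z'^{-2}=(z+z')^{-2}$ for all distinct $z,z'\in\bbF_q^\times$. This forces $q\leqs4$, a contradiction.
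\end{proof}

\begin{lem}\label{l:64}
We have $n\ne2^6$.
\end{lem}

\begin{proof}
Otherwise $X_0$ is $G_2(2)'$, $G_2(2)$ or $\Sp_6(2)$, and $V=F^*$. The group $S_v$ is $4^2{:}S_3$ or $2^5{:}S_6$, and the fixed space of $O_2(S_v)$ on $F$ is $\la v\ra$. So $\la W,v\ra=0$, and we take $Y=X_0$.

If $\tau\in P$ induces the translation by $v$, then the linear part of $\tau^2$ is an $S_v$-invariant alternating form with $v$ in its radical. As a $G_2(2)$-module, the space of alternating forms is the direct sum of the span of the symplectic form and the irreducible adjoint module. By \cite{Sm}, the fixed space of $O_2(G_2(2)_v)$ on the adjoint module is the natural module for the Levi factor $\SL_2(2)$. So neither $G_2(2)_v$ nor any of its subgroups of index $2$ fixes a non-zero vector there. Hence $\tau^2\in V$, and $P/V$ is elementary abelian.

By Lemma \ref{l:regular}, we may choose the origins so that $P$ consists of affine transformations of $F\times V$. If $fg\in G$ with $g\in X_0$, then $fg$ normalises $P$, so $f$ has degree at most $2$. Thus $x\mapsto\gamma_g(0,x)$ has degree at most $3$ on $\bbF_2^6$, and
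\begin{equation}\label{e:sums}
\sum_x\gamma_g(0,x)=0,\qquad\sum_x\gamma_g(0,x)\,x=0.
\end{equation}

Let $\Pi$ be the permutation module on $F\setminus\{0\}$ over $\bbF_2$. By Shapiro's lemma, $g\mapsto\gamma_g(0,\cdot)$ defines a non-zero class in $H^1(X_0,\Pi)$, and $H^1(S,\Pi)\cong\Hom(S_v,\bbF_2)$ has order $2$. We claim that the natural map $H^1(S,\Pi)\to H^1(S,F)$ is injective.

To see this, view $\Sp_6(2)$ as the rotation subgroup of the Weyl group of $E_7$. Then $F=L/2L^*$, where $L$ is the root lattice and $L^*$ is the weight lattice, and the positive roots represent the non-zero vectors of $F$. The inversion sets form a cocycle with values in $\Pi$. Its image in $F$ is $g\mapsto\varrho-g\varrho$, where $\varrho\in L^*\setminus L$ is half the sum of the positive roots. The elements of $L^*/2L^*$ outside $F$ correspond to the quadratic forms polarising to the symplectic form. As $S$ fixes none of them, the image is not a coboundary. This proves the claim.

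By the second equation in \eqref{e:sums}, our class vanishes on $S$. So $X_0=G_2(2)$, and the class is represented by the cocycle taking the value $0$ on $S$ and the constant function $1$ outside $S$. As $63$ is odd, this contradicts the first equation in \eqref{e:sums}.
\end{proof}

\begin{lem}\label{l:729}
We have $(n,X_0)\ne(3^6,\SL_2(13))$.
\end{lem}

\begin{proof}
Suppose otherwise. Then $X_{0,v}=\la g\ra$ has order $3$, and $W$ is the kernel of a form $\lambda$ fixed by $g$. We use the following facts from the character tables \cite{Atlas,ABC}. The two irreducible $6$-dimensional modules are self-dual and projective, and their tensor product is irreducible over $\bbF_3$. The exterior square of either has composition factors of dimensions $1,13,1$, while its symmetric square has factors of dimensions $7,7,7$.

Since $0\ne\Lambda\ne\Hom(F,V)$, we may take $V=F^*$ and $\lambda\in F$. Moreover, $\Lambda=\Lambda_s\oplus\Lambda_a$ is the sum of a module of symmetric forms and a module of alternating forms.

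Suppose that $\Lambda_s\ne0$, and let $\psi:S^2F\to\Lambda_s^*$ be the evaluation map. Then $\psi(v\lambda)=0$, and by transitivity $\psi(x^2)\ne0$ for all $x\ne0$. The fixed space $F_0$ of $g$ has dimension $2$, and a subgroup $Q_8$ of $N_{X_0}(\la g\ra)$ is transitive on its non-zero vectors. So $S^2F_0$ is a sum of three distinct $1$-dimensional $Q_8$-modules, none of which contains $v\lambda$. Therefore $\dim\psi(S^2F_0)\leqs1$.

On the other hand, $g$ normalises a subgroup of order $13$. Under this subgroup $F=F_+\oplus F_-$, with weights $\pm\{1,3,9\}$ modulo $13$. The modules $S^2F_+$ and $S^2F_-$ have no weight in common, and $g$ fixes non-zero vectors $x_\pm\in F_\pm$. So $\psi(x_+^2)$ and $\psi(x_-^2)$ are independent, a contradiction.

Thus $\Lambda$ consists of alternating forms. In odd characteristic, a trilinear form which is symmetric in its first two variables and alternating in its last two is zero. So $K$ has no element of degree $2$. Hence $\la W,v\ra=0$, and we take $Y=X_0$.

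As $F$ is projective, $v=w+gw+g^2w$ for some $w$. Apply (P3) with coefficient $1$ at $0,w,gw,g^2w$ and coefficient $-1$ at $v$. All pairs other than $\{0,v\}$ lie in $\la g\ra$-orbits of length $3$, so (P2) gives $\gamma_g(0,v)=0$. Then $g$ is trivial on $A$, a contradiction.
\end{proof}

Lemmas \ref{l:generic}--\ref{l:729} give the desired contradiction. Together with Lemmas \ref{l:K}, \ref{l:char} and \ref{l:monomial} and Propositions \ref{p:as}, \ref{p:I} and \ref{p:II}, this proves the first assertion of Theorem \ref{thm:D}. The converse follows from Proposition \ref{p:converse} and the examples in the next section.

\section{Concluding remarks}

We finish by constructing a group satisfying Hypothesis \ref{hyp} for each pair in Theorem \ref{thm:D}(b). In no case is $G^\calB$ a one-dimensional affine group, so these groups are not of type I or II.

\begin{ex}
Let $G=2^3{\cdot}\GL_3(2)$ be the group of automorphisms of the octonions which permute the units $\pm e_1,\dots,\pm e_7$. It acts on the $28$ lines $\la e_i\pm e_j\pm e_k\ra$, where $\{i,j,k\}$ runs over the seven quaternion triples. There are $7$ blocks of size $4$, with $G_B^B=S_4$, $|K|=8$ and $|K_{(B)}|=2$.

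Let $e_3=e_1e_2$ and $e_5=e_1e_4$. On the pairs of lines $\la e_1+s_2e_2+s_3e_3\ra$, $\la e_1+s_4e_4+s_5e_5\ra$, the group $K$ has two orbits, distinguished by the sign $s_2s_3s_4s_5$. They are interchanged by the automorphism which fixes $e_1,e_2,e_3$ and sends $(e_4,e_5)$ to $(e_5,-e_4)$. So $G$ has rank $3$.
\end{ex}

\begin{ex}
Let $G=\AGL_4(2)=K{:}\GL_4(2)$. The normaliser of a $1$-space $x$ of $K$ maps onto $(K/x){:}\GL_3(2)$. Let $G$ act on the cosets of the preimage of a complement which is not conjugate to the standard one. There are $15$ blocks of size $8$, and $|K_{(B)}|=2$.

Let $y\ne x$ be another $1$-space, and consider the four-group of transvections with centre $y$ which fix $x$. It is trivial on the block $y$. It is semiregular on the block $x$, on which the standard complement acts as $\PSL_2(7)$. Now an affine map whose linear part is a transvection with centre $W$ has a fixed point if its translation part lies in $W$. So the four-group is regular on $A$, and $G$ has rank $3$.
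\end{ex}

\begin{ex}
Let $F=\bbF_2^3$ and $V=F^*$. The permutation module of $\GL_3(2)$ on $F\setminus\{0\}$ is the direct sum of the constants and the quadratic forms. By Shapiro's lemma, there is a cocycle $g\mapsto\gamma_g$ with values in the quadratic forms such that $g\mapsto\gamma_g(v)$ is the sign character of the stabiliser $S_4$ of $v$. Let $H$ consist of the maps $(x,y)\mapsto(gx,gy+f(gx))$, where $f\in\Hom(F,V)$ satisfies $\la f(x),x\ra=\gamma_g(x)$.

The elements with $g=1$ have two orbits on $\{v\}\times V$, distinguished by $\la y,v\ra$, and the odd elements of $S_4$ interchange them. So $(F\times V){:}H$ is an example with $n=|B|=8$.
\end{ex}

For the last two examples, let $\mathcal O=\bbZ[(1+\sqrt5)/2]$. The quaternion algebra spanned by the binary icosahedral group splits at every finite prime of $\mathcal O$, so $\SL_2(5)$ embeds in $\SL_2$ over every completion of $\mathcal O$. Similarly, $\SL_2(3)$ embeds in $\SL_2$ over the $3$-adic integers.

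\begin{ex}\label{ex:rings}
Let $(R,S)$ be $(\bbZ/9\bbZ,\SL_2(3))$, $(\mathcal O/4\mathcal O,\SL_2(5))$ or $(\mathcal O/5\mathcal O,\SL_2(5))$. The maximal ideal $\mathfrak m$ of $R$ satisfies $\mathfrak m^2=0$, and $R/\mathfrak m=\bbF_q$ with $q=3,4,5$ respectively. Let $N=R^2$ and $H=(1+\mathfrak m)S$. Then $|H|=q|\SL_2(q)|=|N\setminus\mathfrak mN|$.

Suppose that $gv=(1+a)v$ with $g\in S$, $a\in\mathfrak m$ and $v\notin\mathfrak mN$. Then $g$ is unipotent modulo $\mathfrak m$, and
\[
0=\det(g-1-a)=(1+a)(2-\mathrm{tr}\,g).
\]
If $g$ is non-trivial modulo $\mathfrak m$, then its trace is $-1$, $0$ or $(-1\pm\sqrt5)/2$ respectively, which is not $2$ in $R$. It follows that $H$ is regular on $N\setminus\mathfrak mN$. So $N{:}H$ has rank $3$, with $n=|B|=q^2$ and $|K_{(B)}|=q$.
\end{ex}

\begin{ex}
Let $R=\mathcal O/9\mathcal O$, $N=R^2$ and $S=\SL_2(5)$. Identify both $N/3N$ and $3N$ with $F=\bbF_9^2$. The group $S$ has two orbits on $F\setminus\{0\}$, with stabilisers of order $3$, and they are interchanged by the non-square scalars.

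Let $g$ generate $S_v$, and write $g\hat v=\hat v+3w$ for a lift $\hat v\in N$ of $v$. Then $\det(v,w)$ does not depend on the lift, and it is non-zero by the trace computation in Example \ref{ex:rings}. Let $c(v)$ be its class in $\bbF_9^\times/\{\pm1\}\cong\bbZ_4$. As $c(zv)=z^2c(v)$, the map $c$ takes two values $j$ and $j+2$, one on each orbit.

Galois conjugation twists the representation of $S$ by an outer automorphism, and the invariant lattice is unique up to scaling. So some Frobenius-semilinear map $\sigma$ of $N$ normalises $S$. Multiplying it by a scalar, we may assume that it interchanges the two orbits. On the values of $\det$, it induces a reflection of $\bbZ_4$ which interchanges $j$ and $j+2$. It therefore fixes $j+1$; let $\mu\in\bbF_9^\times$ represent this class. Put
\[
\Lambda=\{f\in\mathrm{End}_{\bbF_3}(F):\det(x,f(x))\in\bbF_3\mu\text{ for all }x\},\qquad H=(1+3\Lambda)\la S,\sigma\ra.
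\]
An element of $\la S,\sigma\ra$ which is trivial on $F$ centralises $S$ and so is a scalar. Hence the kernel of $H$ on $F$ is $1+3\Lambda$.

Under the pairing $F\times F\to\bbF_9/\bbF_3\mu$ given by $\det$, the space $\Lambda$ corresponds to all alternating forms. So $1+3\Lambda$ has three orbits on $\hat v+3N$. They are permuted cyclically by $g$, because $c(v)\ne j+1$. Thus $N{:}H$ is an example with $n=|B|=81$.
\end{ex}

\end{document}
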